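\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\dep}{dp}

\title{The depth of a permutation, read off from selection sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen and Tenner showed that if the transposition $(i\ j)$ costs $|j-i|$, then the cheapest factorization of a permutation $w$ costs $\sum_i \max\{w(i)-i,0\}$. We prove this by collecting like terms in the factorization given by ordinary selection sort. The terms form one cycle for each excedance $i$, and that cycle costs $w(i)-i$. No case analysis or search for a good transposition is needed. The same argument shows that the minimum is attained with the fewest possible factors, and that every cheapest factorization is a directed path in the Bruhat graph.
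\end{abstract}

\maketitle

\section{Introduction}

Straight selection sort \cite{K} repeatedly swaps the largest misplaced entry of a permutation into its own position. Writing $t_{ij}$ for the exchange of positions $i<j$, it handles $w=651234$ as follows:
\[
\mathbf{6}51234 \xrightarrow{t_{16}} 4\mathbf{5}1236 \xrightarrow{t_{25}} \mathbf{4}31256 \xrightarrow{t_{14}} 2\mathbf{3}1456 \xrightarrow{t_{23}} \mathbf{2}13456 \xrightarrow{t_{12}} 123456.
\]
Thus $w=t_{12}t_{23}t_{14}t_{25}t_{16}$. If $t_{ij}$ costs $j-i$, this factorization costs $13$. Now collect the factors that share a first index, and rewrite each group as a chain:
\[
w=(t_{12}t_{14}t_{16})(t_{23}t_{25})=(t_{46}t_{24}t_{12})(t_{35}t_{23}).
\]
The cost of each chain telescopes, and the total falls to
\[
(6-1)+(5-2)=(w(1)-1)+(w(2)-2)=8.
\]

The least cost of a factorization of $w$ into transpositions is its \emph{depth}, $\dep(w)$. The point of this note is that the regrouping above always attains it. This proves the main theorem of Petersen and Tenner \cite[Theorems 1.1 and 3.1]{PT}, in the following form. Here $\ell_T(w)$ is the least number of transpositions whose product is $w$.

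\begin{thm}\label{thm:main}
Every $w\in\mathfrak{S}_n$ satisfies
\[
\dep(w)=\sum_{w(i)>i}(w(i)-i).
\]
Some factorization of this cost has exactly $\ell_T(w)$ factors, and every factorization of this cost is a directed path in the Bruhat graph.
\end{thm}

The sum runs over the \emph{excedances} of $w$, and equals half of the total displacement studied by Diaconis and Graham \cite{DG}. The last assertion is slightly stronger than its counterpart in \cite{PT}, which concerns one particular factorization.

\begin{remark}[Earlier proofs]
The work in Theorem~\ref{thm:main} lies in constructing a cheap factorization. Petersen and Tenner induct on $n$, choosing between left and right multiplication at each step of selection sort. Farnoud and Milenkovic \cite{FM} obtain the formula for arbitrary weighted paths by recursively splitting cycles, also with two cases (see \cite[Algorithm 1]{FSPM}). Bagno, Biagioli, Novick, and Woo \cite[\S3.2]{BBNW} remove one excedance at a time, finding each swap by the pigeonhole principle. The simplest earlier proof that we know is due to Lewis and Tenner \cite[\S3.1]{LT}. They show that any $w\ne e$ has positions with $w(y)\le x<y\le w(x)$, compute the effect of swapping them on total displacement, and induct. These last two constructions can use more than $\ell_T(w)$ factors, as happens for $3412$.

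In $\mathfrak{S}_n$ the argument of \cite{LT} is already brief, so our saving is best measured in ingredients. Our construction needs no existence lemma, no tracking of a statistic from one swap to the next, and no induction beyond running selection sort. It gives the factorization explicitly, and the count of $\ell_T(w)$ factors comes with it.
\end{remark}

\begin{remark}[What is borrowed]
The selection sort factorization is classical, and its cost is the sorting index of \cite{P}. Its connection with excedances is known from the work of Mantaci and Rakotondrajao on subexceedant functions \cite{MR}, and Step 3 below is a form of that connection. Paying for each excedance separately is an idea of \cite{BBNW}, and our lower bound is the usual one. We have not seen the regrouping used to compute depth before.
\end{remark}

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:open} recovers the algorithm of \cite{PT} from the proof.

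\section{Depth, length, and reflection length}\label{sec:prelim}

We compose permutations from right to left, so $ut_{ij}$ is $u$ with the entries in positions $i$ and $j$ exchanged. The notation $t_{ij}$ always assumes $i<j$. The \emph{cost} of a product of transpositions is the sum of the numbers $j-i$ over its factors $t_{ij}$.

This is the cost that \cite{PT} defines through the root system. Indeed, a simple reflection changes the height of a positive root by at most one unless it negates that root, which must then be simple. So making $\varepsilon_i-\varepsilon_j$ negative takes at least $j-i$ simple reflections, and carrying $i$ past $j$ takes exactly that many.

The \emph{length} $\ell_S(u)$ is the number of inversions of $u$. The \emph{Bruhat graph} has an edge $u\to ut_{ij}$ whenever $\ell_S(u)<\ell_S(ut_{ij})$. This holds when $u(i)<u(j)$: the swap then raises the number of inversions by one, plus two for each entry that lies between the swapped pair in both position and value. A factorization $t_1\cdots t_m$ is a \emph{directed path} if $e\to t_1\to t_1t_2\to\cdots\to t_1\cdots t_m$.

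Each step of selection sort cuts the largest non-fixed letter out of its cycle and makes it a fixed point. So each step adds one cycle, and no transposition can add more. Reading the steps backward gives the following standard fact.

\begin{obs}\label{obs:sort}
Every $w\in\mathfrak{S}_n$ can be written as
\begin{equation}\label{eq:sort}
w=t_{i_1k_1}t_{i_2k_2}\cdots t_{i_mk_m},\qquad k_1<k_2<\cdots<k_m,\qquad m=\ell_T(w).
\end{equation}
\end{obs}

\section{Depth in the symmetric group}\label{sec:proof}

Put $x^+=\max\{x,0\}$ and $d(w)=\sum_i (w(i)-i)^+$.

\subsection{Regrouping selection sort}

\begin{prop}\label{prop:upper}
Every $w\in\mathfrak{S}_n$ has a factorization into $\ell_T(w)$ transpositions whose cost is at most $d(w)$.
\end{prop}

\begin{proof}
\emph{Step 1: collect.} If $t_{ik}$ stands to the left of $t_{jl}$ in \eqref{eq:sort} and $j<i$, then $j<i<k<l$, so the two commute. We may therefore sort the factors by first index, keeping ties in their original order. This writes $w$ as a product of blocks
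\[
c_i=t_{ia_1}t_{ia_2}\cdots t_{ia_r},\qquad i<a_1<\cdots<a_r,
\]
one for each first index $i$ that occurs.

\emph{Step 2: rewrite.} We have
\begin{equation}\label{eq:chain}
c_i=t_{a_{r-1}a_r}\cdots t_{a_1a_2}t_{ia_1},
\end{equation}
because both products are the cycle $(a_r\ a_{r-1}\ \cdots\ a_1\ i)$. The new product still has $r$ factors, and its cost telescopes to $a_r-i$.

\emph{Step 3: evaluate.} In \eqref{eq:sort}, the factors to the right of $t_{ia_r}$ fix $i$, and those to its left fix $a_r$. Hence $w(i)=a_r$. So the cost of $c_i$ is $w(i)-i$, which is the $i$th term of $d(w)$.
\end{proof}

\subsection{The lower bound and the Bruhat graph}

\begin{lem}\label{lem:lower}
Every factorization of $w$ costs at least $d(w)$, and one that costs exactly $d(w)$ is a directed path.
\end{lem}

\begin{proof}
For any permutation $u$ and any $i<j$,
\[
d(ut_{ij})-d(u)=f(u(j))-f(u(i)),\qquad\text{where } f(x)=(x-i)^+-(x-j)^+.
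\]
The function $f$ increases weakly from $0$ to $j-i$. So as the factors are multiplied in from left to right, starting from $d(e)=0$, each raises $d$ by at most its cost. If the total cost is $d(w)$, then each raises $d$ by exactly its cost. This is positive, so $u(i)<u(j)$ at every step.
\end{proof}

Proposition~\ref{prop:upper} and Lemma~\ref{lem:lower} together prove Theorem~\ref{thm:main}.

\section{Open questions and further remarks}\label{sec:open}

By Lemma~\ref{lem:lower}, the blocks must account for all of $d(w)$. Thus every excedance of $w$ occurs as a first index in \eqref{eq:sort}. This lets us identify the transpositions that Petersen and Tenner use.

\begin{remark}[The original algorithm]
Let $k$ be the largest non-fixed letter of $w$, let $i=w^{-1}(k)$, and let $w'=wt_{ik}$. The algorithm \textsf{SHALLOW-DECOMP} of \cite{PT} records $t_{ak}$, where
\[
a=\max\{i,w(k)\}=\max\{i,w'(i)\},
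\]
and then continues with $w'$. The factorization \eqref{eq:sort} of $w'$ is that of $w$ with its last factor $t_{ik}=t_{ia_r}$ deleted. If $r>1$, then $w'(i)=a_{r-1}$ by Step 3. If $r=1$, then $i$ is no longer a first index, so $w'(i)\le i$. Either way, $t_{ak}$ is the leftmost factor of \eqref{eq:chain}. The algorithm therefore outputs the same transpositions as Proposition~\ref{prop:upper}, possibly in another order. By Theorem~\ref{thm:main}, its output has minimum cost, has $\ell_T(w)$ factors, and is a directed path.
\end{remark}

The factorizations of \cite{BBNW} have a property that ours can lack: the lengths of their factors add up to $\ell_S(w)$. That paper also computes depth for signed permutations, and shows that it cannot always be attained there with $\ell_T(w)$ reflections. So our argument does not carry over unchanged.

\begin{ques}
Can the depth formula in type $B_n$ be derived by regrouping the signed selection sort of \cite{P}, if the rewriting step is allowed to add factors?
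\end{ques}

\end{document}
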